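# HELICES AND NETWORKS: THE SUBEXPONENTIAL FACTOR IN THE STEADY STATE

Claude

*Autonomous unpublished manuscript*

With two nodes, the steady state probability of a long queue is asymptotically an exponential times a power. We determine how large the departure from exponential decay can be when there are more nodes. For every geometrically ergodic, face homogeneous, nearest neighbor walk on $\mathbb Z_+^d$, $d\ge3$, satisfying the usual communication condition, we prove
$$\log\pi(x)=-I(x)+O\big(|x|^{(d-3)/(d-1)}\log^4|x|\big)$$
uniformly in the direction of $x$, where $I$ is the least action.

The power of $|x|$ in the error is real. On an open set of four node networks, the probability that a given queue has length $\ell$ is $\exp(-\alpha\ell-\Theta(\ell^{1/3}))$. Thus the exponential times power law fails robustly, and $1/3$ is the sharp exponent for four nodes. The cause is a third kind of path, besides the jitter and the bridge, which we call a helix. By nesting helices we show that the sharp exponent for $d\ge4$ nodes lies between $1-4/(d+1)$ and $1-2/(d-1)$.

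**1. Introduction.** Section 2 attaches a Markov additive process to each face of a $d$ node queueing network and defines the least action $I(x)$ needed to reach a state $x$. Sections 3–5 estimate the Green's functions of these processes, by induction on the dimension of the Markovian part. In Section 6 we deduce that the steady state $\pi$ satisfies
$$\log\pi(x)=-I(x)+O\big(|x|^{(d-3)/(d-1)}\log^4|x|\big).\tag{1}$$
This is Theorem 1. It requires no harmonic function and no knowledge of the large deviation path. In Section 7 we exhibit an open set of four node networks for which
$$e^{-\alpha\ell-C\ell^{1/3}}\le\pi(\ell,y)\le e^{-\alpha\ell-c\ell^{1/3}}\tag{2}$$
when $y$ is fixed and $\ell$ is large (Theorem 2). In Section 8 we iterate the construction (Theorem 3).

The question comes from Foley and McDonald [11]. Under a list of hypotheses, they reduced the asymptotics of $\pi(\ell,y)$ to those of the Green's function of a twisted Markov additive process. They evaluated this function when the Markovian part is a single queue. The answer is a multiple of $e^{-\alpha\ell}$ if the path jitters along the axis. There is an extra factor $\ell^{-1/2}$ or $\ell^{-3/2}$ if the path forms a bridge. Networks with two nodes are now well understood [3, 15, 16, 18], and the factor in front of the exponential is again of polynomial order. For more nodes the problem has remained open; see the survey [20]. The general large deviation theory [7, 13, 14] describes only the term of order $|x|$.

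Our results measure what that term leaves out. Let $\gamma_d^*$ be the infimum of the $\gamma>0$ such that $\log\pi(x)+I(x)=O(|x|^\gamma)$ for every $d$ node network in the sense of Section 2. Theorems 1–3 give
$$\gamma_3^*=0,\qquad\gamma_4^*=\frac13,\qquad\frac{2}{d-1}\le1-\gamma_d^*\le\frac4{d+1}\quad(d\ge4).\tag{3}$$
So stretched exponential factors first appear with four nodes. In each dimension the error is smaller than the main term by a power of $|x|$, but no power works in all dimensions.

The exponent $1/3$ has a simple heuristic explanation. While one queue grows, the other three pass a backlog of size $L$ around a cycle, so the path winds around the axis. Each turn adds about $L$ customers to the long queue and loses a constant factor of probability at the corners. Building up the backlog and removing it costs a factor $e^{-cL^2/\ell}$. The total loss $\ell/L+L^2/\ell$ is smallest when $L$ is of order $\ell^{2/3}$. The helix is therefore much wider than a bridge, yet invisible on the fluid scale.

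We do not obtain asymptotic equivalents. The constant in front of $\ell^{1/3}$, the best power of the logarithm for $d=3$ and the exact value of $\gamma_d^*$ for $d\ge5$ are left open.

**2. Markov additive processes and the action.** Let $d\ge3$ and $[d]=\{1,\dots,d\}$. A *network* is a Markov chain on $\mathbb Z_+^d$ whose kernel $K$ satisfies the following conditions.

A0. There are probability laws $p_B$ on $\{-1,0,1\}^d$, $B\subseteq[d]$, such that $K(x,x+v)=p_B(v)$ when $B=\{i:x_i=0\}$.

A1. There is an $N$ such that, whenever $|x-y|=1$, we have $K^n(x,y)>0$ for some $n\le N$.

A2. The return time $\tau$ to the origin has a finite exponential moment.

Continuous time models are included by uniformization. Conditions A0 and A1 hold for open Jackson networks in which every node receives traffic. They also hold for the modifications in [11], where idle servers help busy ones. Under A0 and A1, condition A2 holds if each coordinate has negative mean increment whenever it is positive. Indeed, $V=\sum_ie^{\eta x_i}$ then satisfies $KV\le(1-c)V+C$ for small $\eta$; see [19], Chapter 15.

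Throughout, $|\cdot|$ is the Euclidean norm. The letters $c,C$ denote positive constants that depend only on the network and may change from line to line.

For $A\subseteq[d]$, put
$$S_A=\{x\in\mathbb R^d:x_i\ge0\text{ for }i\in A\},\qquad F_A=\{x\in\mathbb R^d:x_i=0\text{ for }i\in A\}.$$
We call $F_{\{i\}}$ *wall* $i$. For $A\ne[d]$, define a kernel on the lattice points of $S_A$ by $K_A(x,x+v)=p_B(v)$, where $B=\{i\in A:x_i=0\}$. This is a Markov additive kernel, invariant under lattice translations along $F_A$. Let $K_{[d]}$ be $K$ with its row at the origin multiplied by $1/2$.

The *weight* of a path is the product of its transition probabilities. The Green's function $G_A(x,y)$ is the total weight of the $K_A$-paths from $x$ to $y$. The chain $K_{[d]}$ makes on average one excursion from the origin, so
$$\pi(x)=\pi(0)\,G_{[d]}(0,x),\qquad x\neq0.\tag{4}$$

Let $e^{-s_A(x,y)}$ be the probability that the chain $K_A$, started at $x$, visits $y$ at some time $n\geq0$. Extend $s_A$ to real points by rounding coordinates down. It satisfies the triangle inequality.

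LEMMA 1. *Parts* (a)–(c) *hold for lattice points $x,y\in S_A$, and part* (d) *holds for all $x,y\in S_A$.*

(a) *$0\le s_A(x,y)\le C|x-y|$ and $K_A^n(x,y)\le e^{C|x-y|-cn}$.*

(b) *$e^{-s_A(x,y)}\le G_A(x,y)\le Ce^{-s_A(x,y)}$ and $s_A(x,y)+s_A(y,x)\ge c|x-y|-C$.*

(c) *There is a $C_0\geq2$ such that, for $x\ne y$, the paths with at most $C_0|x-y|$ steps carry at least half of $G_A(x,y)$.*

(d) *There is a $C_1\ge1$ such that, if $B\subset A$ and $x_i\ge C_1|x-y|$ for all $i\in A\setminus B$, then $|s_A(x,y)-s_B(x,y)|\le C$.*

PROOF. For $A\neq[d]$, a $K_A$-path becomes a $K_{[d]}$-path of the same weight when it is translated far enough in the coordinates outside $A$. Hence A1 provides, for every $A$, a path from $x$ to $y$ of weight at least $e^{-C|x-y|}$.

By A2, $\mathrm E_0u^\tau<2$ for some $u>1$, so $\sum_nu^nK_{[d]}^n(0,0)<\infty$. Irreducibility and supermultiplicativity give $K_{[d]}^n(x,x)\le u^{-n}$ for all $x$ and $n$. By translation the same holds for $K_A$. Closing each path from $x$ to $y$ with a fixed path back to $x$ proves (a).

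For (b), note that $G_A(x,y)=e^{-s_A(x,y)}G_A(y,y)$, and that a loop through $x$ and $y$ has at least $c|x-y|$ steps. Summing (a) over $n>C_0|x-y|$ gives (c).

Part (d) follows from (a) if $|x-y|$ is bounded. Otherwise, for $C_1$ large, the paths in (c) cannot reach a wall in $A\setminus B$. They therefore have the same weight under $K_A$ and $K_B$. □

In particular, a translation by any real vector of $F_A$ changes $s_A$ by at most $C$. By subadditivity, the limit
$$g_B(v)=\lim_{t\to\infty}s_B(0,tv)/t,\qquad v\in F_B,$$
exists and is nonnegative and sublinear. Moreover, $s_B(x,y)\ge g_B(y-x)-C$ for $x,y\in F_B$. Write $g=g_\varnothing$.

For $B\ne[d]$ and $\theta\in F_B$, consider the Feynman–Kac kernel
$$\hat K_{B,\theta}(y,y')=\sum_{v\in F_B}K_B(y,y'+v)e^{\theta\cdot v},\qquad y,y'\in\mathbb Z_+^B.$$
Let $r_B(\theta)=\sup_n\hat K^n_{B,\theta}(0,0)^{1/n}$ be its spectral radius. In particular, $r_\varnothing(\theta)=R(\theta):=\sum_vp_\varnothing(v)e^{\theta\cdot v}$.

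LEMMA 2. *Let $B\ne[d]$.*

(a) *$g_B$ is the support function of $D_B=\{r_B\le1\}$, and $((1+r_B)/2)^N$ is strongly convex.*

(b) *For $v\in F_B\setminus\{0\}$ there is a $\theta$, depending only on the direction of $v$, such that $g_B(v)=\theta\cdot v$ and*
$$g_B(v+w)\le\theta\cdot(v+w)+C|w|^2/|v|,\qquad w\in F_B.\tag{5}$$

(c) *$g$ is differentiable away from $0$. At $\theta=\nabla g(v)$ we have $R(\theta)=1$, and $\nabla R(\theta)$ is a positive multiple of $v$. Also,*
$$g(v)+g(w)-g(v+w)\ge c\,(|v|+|w|-|v+w|).\tag{6}$$

PROOF. If $r_B(\theta)\le1$, then $K_B^n(0,v)\le e^{-\theta\cdot v}$ for lattice points $v\in F_B$. Lemma 1(c) then gives $g_B(v)\ge\theta\cdot v$. Conversely, suppose $g_B(v)\ge\theta\cdot v$ for all $v$. Then $K_B^n(0,v)e^{\theta\cdot v}\le C$, so $\hat K^n_{B,\theta}(0,0)$ grows at most polynomially and $r_B(\theta)\le1$. This identifies $D_B$, which is therefore compact and convex.

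By A1, the kernel $((\mathrm{Id}+K_B)/2)^N$ is at least some $2\varepsilon>0$ on the diagonal and between neighbors. Subtract $\varepsilon$ from each of its jumps $\pm e_i$, $i\notin B$. This subtracts $2\varepsilon\sum_{i\notin B}\cosh\theta_i$ times the identity from the Feynman–Kac kernel, and the same amount from the spectral radius. The remaining spectral radius is a supremum of log-convex functions of $\theta$, hence convex. This proves (a).

The function in (a) is also locally Lipschitz. So for $\theta,\theta'\in D_B$, the ball of radius $c|\theta-\theta'|^2$ about $(\theta+\theta')/2$ lies in $D_B$. If $\theta$ maximizes $\theta\cdot v$ over $D_B$, it follows that $(\theta'-\theta)\cdot v\le-2c|\theta'-\theta|^2|v|$. Therefore $(\theta'-\theta)\cdot(v+w)\le|w|^2/(8c|v|)$, which gives (5).

The function $R$ is smooth, with positive definite Hessian. The walk $K_\varnothing$ has nonzero drift, since its return probabilities decay exponentially. Thus $\min R<1$, and $D_\varnothing$ is a smooth, strictly convex body. This gives the first two claims in (c). Moreover, each boundary point lies on a ball of fixed radius $c$ contained in $D_\varnothing$. Taking $\theta=\nabla g(v+w)$ and $\nu=(v+w)/|v+w|$, we get $g(u)\ge(\theta-c\nu)\cdot u+c|u|$ for all $u$. Adding the cases $u=v$ and $u=w$ proves (6), the case $v+w=0$ following by continuity. □

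A *polygon* in $S_A$ is a sequence $x_0,\dots,x_k\in S_A$ with *labels* $B_1,\dots,B_k\subseteq A$ such that $x_{i-1},x_i\in F_{B_i}$. Its *action* is $\sum_ig_{B_i}(x_i-x_{i-1})$. Let $I_A(x,y)$ be the infimum of the actions of the polygons in $S_A$ from $x$ to $y$, and put
$$I(x)=I_{[d]}(0,x).$$
The function $I_A$ is homogeneous of degree one, satisfies the triangle inequality and is at most $C|x-y|$.

LEMMA 3. *We have $\limsup_{t\to\infty}s_A(tx,ty)/t\le I_A(x,y)$. In particular, $g_B\le g$ on $F_B$. A polygon from $x$ to $y$ with action $a$ has diameter at most $C(a+|x-y|)$.*

PROOF. For the first claim it suffices to treat one side, with label $B$. Translate it by $\eta\sum_{i\in A\setminus B}e_i$ and cut it into finitely many parts, short enough for Lemma 1(d) to apply. The upper limit is then at most $g_B(y-x)+C\eta$. Let $\eta\to0$.

Lemma 1(b) now gives $I_A(x,w)+I_A(w,x)\ge c|x-w|$. If $w$ is a vertex of the polygon, the left side is at most $a+I_A(y,x)$. □

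**3. A halving principle.** Our aim is to prove, for $A\ne[d]$, that
$$|s_A(x,y)-I_A(x,y)|\le C\omega(2+|x-y|),\qquad x,y\in S_A,\tag{7}$$
where $\omega(n)=n^\gamma\log^bn$ for suitable $0\le\gamma<1$ and $b\ge1$. Following Burago [4], we cut one path into two paths of half the size. Parts of a path can be rearranged only if they begin and end in $F_A$. So we need a way of diverting a path through $F_A$ at small cost.

Call a number $a$ a $\Delta$-*price* for $(x,y)$ if
$$I_A(x,y)\le a\quad\text{and}\quad s_A(\lambda x,\lambda y)\le\lambda a+\Delta\quad\text{for all }0\le\lambda\le1.$$
Prices add along a sequence of points, and so do the tolerances $\Delta$. The action of any polygon from $x$ to $y$ is a $C(1+|x-y|)$-price.

Suppose we are given two families of $K_A$-paths, the *full blocks* and the *final blocks*. We require the following for every $n\ge2$, with $\Delta=C\omega(n)$.

B0. Each path is a concatenation of zero or more full blocks, followed by one final block.

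B1. Suppose $x$ is joined to $y$ by a full block with at most $n$ steps. Then there are a point $o(x,y)\in F_A$ and $\Delta$-prices $a',a''$ for $(x,o)$ and $(o,y)$ such that these blocks have total weight at most $e^{\Delta-a'-a''}$.

B2. Suppose $x$ is joined to $y$ by a final block with at most $n$ steps. Then there is a $\Delta$-price $a$ for $(x,y)$ such that these blocks have total weight at most $e^{\Delta-a}$.

PROPOSITION 1. *Conditions* B0–B2 *imply* (7).

PROOF. It is enough to treat lattice points $x\ne y$. Put $n=\lceil C_0|x-y|\rceil$. We show that
$$I_A(x,y)\le s_A(x,y)+C\omega(n),\qquad2s_A(x/2,y/2)\le s_A(x,y)+C\omega(n).\tag{8}$$
The second inequality, applied to the pairs $(2^ix,2^iy)$, gives
$$s_A(x,y)\le2^{-k}s_A(2^kx,2^ky)+C\sum_{i\ge1}2^{-i}\omega(2^in).$$
Since $\gamma<1$, the series is at most $C\omega(n)$. Letting $k\to\infty$ and using Lemma 3 then proves (7).

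We use the following consequence of the Borsuk–Ulam theorem. A continuous curve $\Gamma:[0,1]\to\mathbb R^d$ can be cut at $d$ points so that the arcs fall into two classes with the same total displacement. To see this, take $u\in\mathbb S^d$ and put $t_i=u_1^2+\dots+u_i^2$. The map $u\mapsto\sum_i\operatorname{sign}(u_i)(\Gamma(t_i)-\Gamma(t_{i-1}))$ is continuous and odd, so it has a zero.

Decompose each path from $x$ to $y$ with at most $n$ steps as in B0. Join the points $o$ of its successive full blocks by segments, and cut the resulting curve as above. *Mark* the first and the last full block. For each cut, choose a segment containing it and mark the two blocks that supply the ends of this segment. The *record* of the path is the list of the endpoints of its marked blocks.

There are at most $n^C$ records. By Lemma 1(c), the paths with one of these records have total weight at least $n^{-C}e^{-s_A(x,y)}$. If this record is empty, B2 gives a price $a\le s_A(x,y)+C\omega(n)$, and (8) follows.

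Otherwise fix one path with this record. Let its marked blocks go from $x_j^-$ to $x_j^+$, $1\le j\le q$, and let $o_j,a_j',a_j''$ be given by B1. Let $a$ be the price for its final block. Put
$$a_0=a_1',\qquad a_j=a_j''+s_A(x_j^+,x_{j+1}^-)+a_{j+1}'\quad(1\le j<q),\qquad a_q=a_q''+a.$$
Bound the weight of the record by B1 on the marked blocks, by $G_A$ between them and by B2 on the final block. Since $q\le2d+2$, we obtain
$$a_0+\dots+a_q\le s_A(x,y)+C\omega(n).\tag{9}$$
Here $a_0$ and $a_q$ are $2\Delta$-prices for $(x,o_1)$ and $(o_q,y)$. For $1\le j<q$ we have $s_A(o_j,o_{j+1})\le a_j+2\Delta$, and hence
$$I_A(o_j,o_{j+1})\le g_A(o_{j+1}-o_j)\le a_j+2\Delta+C.$$
This proves the first inequality in (8).

The cuts and the points $o_j$ divide the curve into boundedly many parts. A part that runs from $o_j$ to $o_{j+1}$ has $s_A$-cost at most $a_j+2\Delta$. Any other part has displacement $\lambda(o_{j+1}-o_j)$ with $0\le\lambda\le1$, where the marked blocks $j$ and $j+1$ are adjacent. In that case $x_j^+=x_{j+1}^-$, so $a_j$ is a $2\Delta$-price and the part costs at most $\lambda a_j+2\Delta+C$.

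Each of the two classes now gives a route from $x/2$ to $y/2$. Go to $o_1/2$, follow the parts of the class translated along $F_A$ and placed end to end, arrive at $o_q/2$, and go to $y/2$. The two routes together cost at most $a_0+\dots+a_q+C\omega(n)$. With (9), this proves the second inequality in (8). □

**4. Asymptotics of $G_A$ when there are at most two walls.**

PROPOSITION 2. *If $|A|\le2$, then* (7) *holds with $\omega(n)=\log^{|A|+1}n$.*

The proof needs two lemmas. The first says that a straight side can be followed at nearly its action, even close to a wall.

LEMMA 4. *Let $B\subsetneq A$ and $|A|\le2$. Suppose* (7) *holds for $B$ with $\omega(n)=\log^bn$. Then*
$$s_A(x,y)\le g_B(y-x)+C\log^{b+1}(2+|x-y|),\qquad x,y\in F_B\cap S_A.$$

PROOF. Put $v=y-x$, $n=2+|v|$ and $\Lambda=\log^bn$. Let $M$ be a large constant. We first consider distinct lattice points $u,u'\in F_B$ with $|u-u'|\le l\le n$, whose coordinates in $A\setminus B$ exceed $h=M\sqrt{l\Lambda}$. We claim that
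$$s_A(u,u')\le g_B(u'-u)+C\Lambda.\tag{10}$$

The $K_B$-paths from $u$ to $u'$ with at most $C_0l$ steps have weight at least $e^{-g_B(u'-u)-C\Lambda}$. The *legs* of such a path are its portions between successive visits to $F_B$ if $|B|=1$. If $B=\varnothing$, the whole path is the only leg. Call a leg from $z$ to $z'$ *bad* if it visits a point $w$ at distance at least $h$ from the segment $[z,z']$. These three points lie within $Cl$ of each other, so
$$|w-z|+|z'-w|-|z'-z|\ge ch^2/l.$$
Sum over $z,w,z'$, using (6), the bound $g\ge g_B$ and the subadditivity of $g_B$. The paths with a bad leg have weight at most $n^Ce^{-g_B(u'-u)-cM^2\Lambda}$. For $M$ large, this is less than half of the total.

If $B=\varnothing$, the remaining paths avoid the walls, and (10) follows. Otherwise, say $B=\{1\}$ and $A=\{1,2\}$. Permute the legs cyclically so as to start at a leg endpoint with smallest second coordinate, as in the cycle lemma [9]. All leg endpoints then have second coordinate at least $\min(u_2,u_2')$, so the new path avoids wall 2. This operation preserves the weight and is at most $C_0l$ to one. Again (10) follows.

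Now put $l_k=2^{-k}|v|$, $h_k=4M\sqrt{l_k\Lambda}$ and $\mathbf 1=\sum_{j\in A\setminus B}e_j$. Let $k_0$ be the largest $k\ge1$ with $h_k\le l_k$. If there is none, then $|v|\le C\Lambda$ and we are done. Travel from $x$ to $y$ through the points
$$x+2^{-k}v+h_k\mathbf 1\quad(k=k_0,\dots,1),\qquad y-2^{-k}v+h_k\mathbf 1\quad(k=2,\dots,k_0).$$
The first and last moves have length at most $C\Lambda$. The others are $2^{-k-1}v\pm(h_k-h_{k+1})\mathbf 1$, $1\le k<k_0$. After rounding, (10) applies to them with $l=2l_k$. By (5), the two moves with index $k$ together cost at most $2^{-k}g_B(v)+C\Lambda$. There are at most $C\log n$ indices. □

The second lemma says that a least action polygon cannot cross many times between two walls without meeting their intersection.

LEMMA 5. *Let $A=\{1,2\}$. There is an integer $M$ with the following property. Consider a polygon in $S_A$ with labels $\varnothing,\{j_1\},\varnothing,\dots,\{j_M\},\varnothing$, where $j_i$ alternates between $1$ and $2$. Then some polygon with the same endpoints and labels, and no larger action, has a vertex in $F_A$.*

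PROOF. By the diameter bound in Lemma 3, the action attains its minimum among the polygons with these endpoints and labels. Let $x,u_1,u_1',\dots,u_M,u_M',y$ be a minimizer, and suppose it has no vertex in $F_A$.

The sides $v_i=u_{i+1}-u_i'$, $1\le i<M$, cross from one wall to the other. The signs of their first two components alternate between $(+,-)$ and $(-,+)$. Put $\theta^i=\nabla g(v_i)$.

For $1<i<M$, we may translate $u_i$ and $u_i'$ by any small vector of $F_{\{j_i\}}$. Minimality gives $\theta^i-\theta^{i-1}=t_ie_{j_i}$ for some real $t_i$. By Lemma 2(c), $\partial_{j_i}R(\theta^{i-1})<0<\partial_{j_i}R(\theta^i)$, so $t_i>0$.

Let $\nabla'$ denote the gradient in the first two coordinates. Both components of $\nabla'R$ change sign between $\theta^{i-1}$ and $\theta^i$, so $|\nabla'R(\theta^i)|\le Ct_i$. All the $\theta^l$ agree in the other coordinates and satisfy $R(\theta^l)=1$. Strong convexity of $R$ on $D_\varnothing$ therefore gives
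$$|\theta^l-\theta^i|\le C|\nabla'R(\theta^i)|\le Ct_i$$
for every $l$. Hence
$$t_2+\dots+t_{M-1}\le\sqrt2\,|\theta^{M-1}-\theta^1|\le C\min_it_i.$$
This is impossible when $M$ is large. □

PROOF OF PROPOSITION 2. We verify B0–B2. If $A=\varnothing$, take single steps as full blocks, paths with no steps as final blocks, and $o(x,y)=x$.

Next take $|A|=1$, and then $|A|=2$. Stop a path at the first positive time at which either it is in $F_A$, or its visits to the walls at earlier positive times form $M$ runs. Here a *run* is a maximal string of successive visits to the same wall. The stopped paths are the full blocks. The paths on which this time does not occur are the final blocks. If $|A|=1$, there are no runs.

Assign to a block the polygon through its initial point, the first and last points of its runs, and its final point. Visits at the initial and final times are not counted in runs. A side corresponding to a run on wall $j$ has label $\{j\}$, and the other sides have label $\varnothing$.

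Apart from its first step, a portion with label $B$ is a $K_B$-path. So the blocks with a given polygon have weight at most $C\exp(-\text{action})$. For given endpoints and at most $n$ steps, there are at most $n^C$ polygons. Choose one of least action among those that occur.

For a full block that ends in $F_A$, let $o$ be its final point. Any other full block has $M$ runs. We then replace the chosen polygon by the one from Lemma 5 and let $o$ be a vertex in $F_A$.

In every case the polygon has boundedly many sides, and by Lemma 3 they have length at most $Cn$. By Lemma 4, the action of each side is a $C\log^{|A|+1}n$-price. Thus B1 and B2 hold. □

**5. Tapering and the asymptotics of $G_A$ with more walls.** With three walls, a least action path can wind around $F_A$ indefinitely. We shall split such a path into two, one shrinking slowly into $F_A$ and the other growing slowly out of it.

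PROPOSITION 3. *If $2\le|A|=m<d$, then* (7) *holds with $\omega(n)=n^{1-2/m}\log^3n$.*

The case $m=2$ is Proposition 2. Let $m\ge3$, and assume the result for $m-1$. Write
$$\gamma'=1-\frac2{m-1},\qquad\omega'(n)=n^{\gamma'}\log^3n.$$

5.1. *Pieces.* This subsection also applies when $A=[d]$. Call a polygon in $S_A$ from $x$ to $y$ *local* if some $j\in A$ belongs to none of its labels and satisfies $x_j\ge C_1|x-y|$. Lemma 1(d) and the induction hypothesis for $A\setminus\{j\}$ show that the action of a local polygon is a $C\omega'(2+|x-y|)$-price.

By Lemma 3, there is a $C_2$ such that any polygon in $S_B$ from $x$ to $y$, with action at most $I_B(x,y)+|x-y|$, has diameter at most $C_2|x-y|/2$. Fix $\eta>0$ with
$$2C_1(C_2+4\sqrt d)\,\eta\le1.\tag{11}$$
Put $L(x)=\max(1,\max_{i\in A}x_i)$. A *piece* is a path from some point $x$, stopped when its distance from $x$ first reaches or exceeds $\eta L(x)$. An *unfinished piece* has not yet reached that distance.

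To the endpoints $x,y$ of a piece, finished or not, we assign a polygon $P(x,y)$. If $x=y$ or $L(x)\le\sqrt d/\eta$, it is a single side with label $\varnothing$. Otherwise $|x-y|\le2\eta L(x)$. Choose $j\in A$ with $x_j=L(x)$, put $B=A\setminus\{j\}$, and take a polygon in $S_B$ with action at most $I_B(x,y)+1$. Its diameter is at most $C_2\eta L(x)$, so it lies in $S_A$, and it is local.

In both cases, Lemma 1 and the induction hypothesis show that the action $a$ of $P(x,y)$ satisfies
$$a\le s_A(x,y)+C\omega'(2+|x-y|),\quad\text{and }a\text{ is a }C\omega'(2+|x-y|)\text{-price}.\tag{12}$$

5.2. *Blocks.* Put $\beta=(1-\gamma')/2$ and $\gamma=1-2/m$, so that $\gamma'=\gamma-\beta(1-\gamma)$. Cut a path into pieces with endpoints $x_0,x_1,\dots$, and write $L_i=L(x_{i-1})$. A full block ends with the first piece for which $\sum_iL_i^{-\beta}\ge1$. A final block consists of pieces for which this sum is less than 1, followed by an unfinished piece. Then B0 holds.

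In a block with at most $n$ steps, the finished pieces satisfy $\sum L_i\le Cn$ and $\sum L_i^{-\beta}\le2$. Hölder's inequality gives
$$\sum_iL_i^{\gamma'}\le\Big(\sum_iL_i\Big)^{\gamma}\Big(\sum_iL_i^{-\beta}\Big)^{1-\gamma}\le Cn^\gamma.\tag{13}$$
In particular, there are at most $Cn^\gamma$ pieces. Given $x_0$, there are at most $e^{C\omega(n)}$ possible sequences $(x_i)$. Also, the errors in (12) add up to at most $C\omega(n)$.

Fix $x,y$ and the kind of block. Among the sequences that occur, choose one for which the concatenation $P$ of the polygons $P(x_{i-1},x_i)$ has least action, say $a$. By Lemma 1(b) and (12), the blocks of this kind from $x$ to $y$ have total weight at most $e^{C\omega(n)-a}$. Moreover, $a$ is a $C\omega(n)$-price. This proves B2.

5.3. *Proof of Proposition* 3. It remains to verify B1. Let $P$ come from a full block, and discard its sides of length zero. Let $\psi$ increase from $0$ to $\pi/2$ along $P$. On $P(x_{i-1},x_i)$, let it gain
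$$\phi_i=\frac\pi2\,L_i^{-\beta}\Big/\sum_lL_l^{-\beta}$$
at a constant rate with respect to arc length. Put $\rho=\cos^2\psi$. Write $u^\perp$ for the component of $u$ orthogonal to $F_A$.

Consider a side from $u$ to $u+v$, with values $\rho_1,\rho_2$ at its ends. Put $\bar\rho=(\rho_1+\rho_2)/2$ and $w=(\rho_2-\rho_1)(u+v/2)^\perp$. Split $v$ into
$$v'=\bar\rho v+w,\qquad v''=(1-\bar\rho)v-w,$$
and give both vectors the label of $v$. Note that $(v')^\perp=\rho_2(u+v)^\perp-\rho_1u^\perp$.

Starting at $x$, the vectors $v'$ therefore form a polygon $P'$ in $S_A$ whose vertices have orthogonal components $\rho u^\perp$. It ends at a point $o\in F_A$. Starting at $o$, the vectors $v''$ form a polygon $P''$ in $S_A$, with orthogonal components $(1-\rho)u^\perp$. It ends at $y$.

*The action.* Suppose $\psi$ gains $\delta$ on the side $v$, which belongs to $P(x_{i-1},x_i)$ and has label $B$. Since sine and cosine are 1-Lipschitz,
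$$(\rho_2-\rho_1)^2\le4\delta^2\min(\bar\rho,1-\bar\rho).$$
Apply (5) to $v'$ and to $v''$. The terms linear in $w$ cancel, and we get
$$g_B(v')+g_B(v'')\le g_B(v)+CL_i^2\delta^2/|v|.$$
The polygon $P(x_{i-1},x_i)$ has length at least $\eta L_i$. So its sides contribute a total excess of at most $CL_i\phi_i^2\le CL_i^{\gamma'}$. By (13), the actions $a',a''$ of $P',P''$ satisfy
$$a'+a''\le a+Cn^\gamma.$$

*The prices.* Consider the part of $P'$ that comes from $P(x_{i-1},x_i)$. On it, $\rho$ varies monotonically over an interval $[\rho_-,\rho_+]$. By summation by parts, its endpoints are at distance at most
$$\rho_+\operatorname{diam}P(x_{i-1},x_i)+(\rho_+-\rho_-)\max|u^\perp|,\tag{14}$$
the maximum being over $P(x_{i-1},x_i)$.

If $L_i\le\sqrt d/\eta$ or $\rho_+\le\phi_i^2/\eta^2$, then (14) is at most $CL_i^{\gamma'}$. The action of the part is then a $CL_i^{\gamma'}$-price.

Otherwise $\rho_+-\rho_-\le2\phi_i\sqrt{\rho_+}\le2\eta\rho_+$, and (14) is at most $(C_2+4\sqrt d)\eta\rho_+L_i$. The coordinate $j$ omitted from the labels starts at a value of at least $\rho_-L_i\ge\rho_+L_i/2$. By (11) the part is local, so its action is a $C\omega'(2+L_i)$-price.

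The same argument applies to $P''$, with $1-\rho$ in place of $\rho$. Summing with (13), we find that $a'$ and $a''$ are $C\omega(n)$-prices. This proves B1, and Proposition 1 completes the induction. □

**6. Asymptotics of networks with any number of nodes.**

THEOREM 1. *Let $d\ge3$. Under assumptions* A0–A2 *there is a constant $C$ such that*
$$|\log\pi(x)+I(x)|\le C|x|^{(d-3)/(d-1)}\log^4|x|$$
*for all $x\in\mathbb Z_+^d$ with $|x|\ge2$.*

PROOF. Take $A=[d]$ and drop it from the notation. Call a path from $0$ to $x$ *prompt* if, for every integer $r\ge1$, it makes no visit to $\{|u|\le r\}$ after time $C_3r$. We have $G(u,x)\le e^{C|u|}G(0,x)$. So by Lemma 1(a), the paths that are not prompt have weight at most
$$\sum_{r\ge1}\sum_{|u|\le r}\sum_{n>C_3r}e^{Cr-cn}\,G(0,x).$$
This is at most $G(0,x)/2$ when $C_3$ is large.

A prompt path has at most $C|x|$ steps. Cut it into pieces as in Section 5.1. The pieces with $2^k\le L_i<2^{k+1}$ start before time $C2^k$, and each finished one has at least $c2^k$ steps. So there are boundedly many for each $k$, and at most $C\log|x|$ in all. The number of possible sequences of endpoints is at most $\exp(C\log^2|x|)$.

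By Proposition 3 with $m=d-1$, (12) holds with $\gamma'=(d-3)/(d-1)$. Put $\Delta=C|x|^{\gamma'}\log^4|x|$. The sequence of endpoints that carries the largest weight gives a $\Delta$-price $a$ for $(0,x)$ with $a\le s(0,x)+\Delta$. Hence
$$I(x)\le s(0,x)+\Delta,\qquad2s(0,x/2)\le s(0,x)+3\Delta.$$
The iteration that follows (8) gives $|s(0,x)-I(x)|\le C\Delta$. Now use (4). □

COROLLARY 1. *Let $\alpha=\min\{I(x):x\in\mathbb R_+^d,\ x_1\ge1\}$, and let $T_\ell$ be the first time that queue 1 reaches $\ell$. Then $\alpha>0$, and both $-\log\pi\{x_1\ge\ell\}$ and $\log\mathrm E_0T_\ell$ equal*
$$\alpha\ell+O\big(\ell^{(d-3)/(d-1)}\log^4\ell\big).$$

PROOF. By A2, $\pi\{|x|\ge r\}\le Ce^{-cr}$. Thus $I(x)\ge c|x|$, and only the polynomially many states with $|x|\le C\ell$ matter. Since $I$ is Lipschitz, Theorem 1 gives the first estimate.

For the second, put $p=\mathrm P_0(T_\ell<\tau)$. Then $\mathrm E_0T_\ell=\mathrm E_0[\tau\wedge T_\ell]/p$, and the numerator lies between $1$ and $\mathrm E_0\tau$. For any state $u$ with $u_1\ge\ell$,
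$$e^{-s(0,u)}\le p\le\pi\{x_1\ge\ell\}/\pi(0).$$
The result follows. □

**7. Helices in four node networks.**

7.1. *Definitions.* Number the nodes $0,1,2,3$, and read the indices $1,2,3$ cyclically. Let $z$ be a large parameter. We consider four coupled processors, in the spirit of [10]. The arrival streams are independent and Poisson, and every customer leaves after one exponential service.

- Nodes $1,2,3$ have arrival rate $1$ and service rate $20$, with one exception. When $k$ is the only idle node among the three, node $k+1$ serves at rate $12$.
- Node $0$ has arrival rate $20/z$. It serves at rate $1$ when exactly one of the other nodes is idle, and at rate $z$ otherwise.

Let $K^*$ be the jump chain of this process. Let $\mathcal N_z$ be the set of kernels satisfying A0 whose probabilities $p_B(v)$ all differ from those of $K^*$ by less than $z^{-3}$. This is an open neighborhood of $K^*$, and it allows diagonal jumps.

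THEOREM 2. *If $z$ is large enough, then every $K\in\mathcal N_z$ is a network, and there are $\alpha,c,C>0$, depending on $K$, such that*
$$e^{-\alpha\ell-C\ell^{1/3}}\le\pi(\ell,y)\le\pi\{x_0=\ell\}\le e^{-\alpha\ell-c\ell^{1/3}}$$
*for each $y\in\mathbb Z_+^3$ and all sufficiently large $\ell$.*

The same bounds hold in continuous time, because the two steady states differ by bounded factors.

For large $z$, every $K\in\mathcal N_z$ satisfies A1. Each busy queue has negative drift, so A2 holds too. Write $\|x\|=x_1+x_2+x_3$ and $V(x)=5^{\|x\|}$. When $\|x\|>0$, the service rates of nodes $1,2,3$ add up to at least $20$. The continuous time drift of $V$ is then at most $(3\cdot4-\frac45\cdot20)V=-4V$. Thus $KV\le(1-c/z)V+C$ for $K\in\mathcal N_z$, and
$$\sum_x\pi(x)5^{\|x\|}<\infty.\tag{15}$$

Take $A=\{1,2,3\}$. Decomposing at the last visit to wall $0$ gives
$$\pi(u)\le\sum_{x:\,x_0=0}\ \sum_{x':\,x_0'=1}\pi(x)K(x,x')G_A(x',u),\qquad u_0\ge1.\tag{16}$$

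7.2. *The twist.* Until $z$ is fixed in the proof of Lemma 6, constants are independent of $z$ and of $K\in\mathcal N_z$.

The $\theta$-*weight* of a path from $x$ to $x'$ is its weight times $e^{\theta\cdot(x'-x)}$. A *face state* is a state in which exactly one of $x_1,x_2,x_3$ vanishes. Put $\theta^*=(\log z,\log4,\log4,\log4)$. For $|\xi|\le2$, the $(\theta^*+\xi)$-weights of the steps of $K_A$ have two properties.

(a) The steps from a face state have total weight at most $C$. Those that change more than one coordinate have total weight at most $C/z$.

(b) The steps from any other state have total weight at most $C/z$.

An *excursion* from wall $k$ is a $K_{\{k\}}$-path from $0$, stopped at its first visit to that wall at a positive time. Let $\Phi_k(\xi)$ be the total $(\theta^*+\xi)$-weight of the excursions. Those with $n\ge2$ steps have weight at most $C(C/z)^{n-1}$. So as $z\to\infty$, $\Phi_k$ converges, uniformly together with two derivatives, to
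$$\Phi_k^*(\xi)=\frac{20e^{\xi_0}+4e^{\xi_{k+1}}+3e^{-\xi_{k+1}}+4e^{\xi_{k+2}}+5e^{-\xi_{k+2}}}{36}.$$
We have $\Phi_k^*(0)=1$ and $\nabla\Phi_k^*(0)=(20e_0+e_{k+1}-e_{k+2})/36$.

From now on, let $\xi$ maximize $\xi_0$ subject to $|\xi|\le1$ and $\Phi_k(\xi)\le1$, $k=1,2,3$. For each small $\delta>0$, the point $-\delta e_0$ is feasible when $z$ is large. So any limit point of the maximizers has $\xi_0\ge0$ and $\sum_k\Phi_k^*(\xi)\le3$. This sum is strictly convex, with value $3$ and gradient $\frac53e_0$ at the origin. Hence $\xi\to0$ as $z\to\infty$.

Put $m^k=\nabla\Phi_k(\xi)$. The limits of these three vectors are linearly independent. The Lagrange multiplier rule gives
$$w_1m^1+w_2m^2+w_3m^3=e_0,\qquad w_k\to3/5.\tag{17}$$
The multipliers are positive, so $\Phi_k(\xi)=1$ for each $k$. Set
$$\theta=\theta^*+\xi,\qquad\alpha=\theta_0,\qquad\mathcal G(x,x')=G_A(x,x')e^{\theta\cdot(x'-x)}.$$

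The $\theta$-weights form a probability law on the excursions from wall $k$, and the number of steps has an exponential tail. The displacements of independent excursions generate the *wall walk* on $F_{\{k\}}$. It has mean $m^k$ and nondegenerate covariance.

By (17), there are $h_1,h_2,h_3$, all close to $1/60$, such that
$$w_km^k_{k+1}=h_{k+1},\qquad w_km^k_{k+2}=-h_{k+2}.\tag{18}$$
So the vector $a=\sum_{j=1}^3e_j/h_j$ is orthogonal to all three drifts. The quantity $a\cdot x$ plays the role of the radius of the helix.

7.3. *The upper bound.*

LEMMA 6. *There is an $\varepsilon>0$ such that, for $z$ large and for all $x$, $\ell\geq0$ and $L\ge1$,*
$$\sum_{u:\,u_0=x_0+\ell}\mathcal G(x,u)3^{-\|u\|}\le CL\Big(e^{-\varepsilon\ell/L}+e^{-\sqrt{\varepsilon/L}\,(L-a\cdot x)}\Big).$$

PROOF. Cut a $K_A$-path into runs and transfers. A *run* starts at a face state, say on wall $k$. It lasts until the last visit to wall $k$ before the path ends or touches another wall in $A$. The first run starts at the first face state, and each later run starts at the first face state after the previous run. The remaining portions are the *transfers*.

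We use $(\theta+\zeta)$-weights in three cases. In the first, $\zeta=0$ and all paths are allowed. In the other two, $\zeta=(\varepsilon/L)e_0$ or $\zeta=\sqrt{\varepsilon/L}\,a$, and only paths inside $U=\{u:a\cdot u\le L\}$ are allowed.

Since $a\cdot m^k=0$, we always have $\Phi_k(\xi+\zeta)=1+O(\varepsilon/L)$. The derivative $\partial_{k+2}\Phi_k$ is close to $-1/36$. So for small $\varepsilon$ there is a $t_k=O(\varepsilon/L)$ with
$$\Phi_k(\xi+\zeta+t_ke_{k+2})=1,$$
and $t_k=0$ in the first case. For $\varepsilon$ small, the additional twist $t_ke_{k+2}$ changes the weight of an allowed run by a factor of at most 2.

The allowed runs between two points therefore have weight at most twice the Green's function of a genuine random walk on wall $k$. Let $j\in\{k+1,k+2\}$. Since $\Phi_k$ is close to $\Phi_k^*$, the $j$th coordinate of a step of this walk has a moment generating function that is at most $1-c$ at some point. So the walk makes at most $C$ expected visits to any level of that coordinate. Consequently:

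(c) The allowed runs from a given face state on wall $k$ to a given level of coordinate $j$ have total weight at most $C$.

Suppose a run ends at $u$, and put $r=\min(u_{k+1},u_{k+2})\ge1$. A transfer from $u$ to a new run must touch another wall, so it has at least $r$ steps. All its steps but the first start from states that are not face states. If it has only one step, that step changes at least two coordinates. By (a) and (b), these transfers have total weight at most $C(C/z)^{r/2}$.

By (c), a run followed by a transfer to a new run has total weight at most $C\sum_{r\ge1}(C/z)^{r/2}$. Fix $z$ so large that this is at most $1/2$. We can then sum over the number of runs. The initial and final transfers have total weight at most $C$, and so do the paths with no run. Only the last run remains to be estimated.

In the first case, we include the factor $3^{-\|\cdot\|}$ at the end of the path. The final transfers from $u$ then contribute at most $C3^{-u_{k+1}}$. So (c) gives
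$$\sum_u\mathcal G(x,u)3^{-\|u\|}\le C\qquad\text{for all }x.\tag{19}$$
This already proves the lemma for $x\notin U$.

In the other two cases, the last run ends on one of at most $CL$ levels. Hence all the paths from $x$ inside $U$ have total $(\theta+\zeta)$-weight at most $CL$. Taking $\zeta=(\varepsilon/L)e_0$, those that advance coordinate $0$ by $\ell$ have $\theta$-weight at most $CLe^{-\varepsilon\ell/L}$. Taking $\zeta=\sqrt{\varepsilon/L}\,a$, the paths stopped on first leaving $U$ have $\theta$-weight at most $CLe^{-\sqrt{\varepsilon/L}(L-a\cdot x)}$. We bound their continuations by (19). □

Take $L=\ell^{2/3}$. We may assume $3<e^{\theta_j}<4.5$ for $j=1,2,3$. For large $\ell$, we have $e^{\sqrt{\varepsilon/L}\,a\cdot x}\le(10/9)^{\|x\|}$. So (16) and Lemma 6 give
$$\pi\{x_0=\ell\}\le Ce^{-\alpha\ell-c\ell^{1/3}}\sum_x\pi(x)5^{\|x\|}.$$
With (15), this proves the upper bound in Theorem 2.

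7.4. *The lower bound.* Let $\mathcal E_j$ be the half-plane $\{te_0+re_j:t\in\mathbb R,\ r\ge0\}$. The wall walk on wall $k$ drifts from $\mathcal E_{k+2}$ to $\mathcal E_{k+1}$.

LEMMA 7. *For every $\Lambda$ there are $n_*\geq1$ and $c>0$ with the following property. Let $n\ge n_*$, let $u\in\mathcal E_{k+2}$ be a lattice point with $u_0\ge1$, and let $u'\in\mathcal E_{k+1}$ satisfy*
$$|u'-u-nw_km^k|\le\Lambda\sqrt n.$$
*Consider the paths from $u$ that avoid wall $0$, are stopped on first hitting wall $k+2$, and end in $\mathcal E_{k+1}$ within $\sqrt n$ of $u'$. Their total $\theta$-weight is at least $c$.*

PROOF. Fix a large integer $D$. Take $D$ steps $e_0$ and $D$ steps $e_{k+1}$. Then follow independent excursions from wall $k$, until the wall walk has coordinate $k+2$ at most $D$.

Apply the central limit theorem for stopped random walks [12]. The coordinates $0$ and $k+1$ of the final position, centered and divided by $\sqrt n$, have a nondegenerate Gaussian limit that does not depend on $D$. The center is within $C(1+\Lambda)\sqrt n$ of $u'$. So the final position is within $\sqrt n/2$ of $u'$ with probability at least $2c_0$ for large $n$, where $c_0>0$ does not depend on $D$.

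The coordinates $0$ and $k+1$ of the wall walk have positive drift. They ever fall below $D/2$ with probability at most $Ce^{-cD}$. Each of the three coordinates of the wall walk visits any level at most $C$ times on average. An excursion that starts at distance $r$ from another wall touches it with probability at most $Ce^{-cr}$. Altogether, the excursions touch another wall with probability at most $Ce^{-cD}$. Choose $D$ to make this less than $c_0$.

Finish with at most $D$ steps $-e_{k+2}$. The prescribed steps cost a constant factor. □

By (17) and (18), the sides $nw_2m^2$, $nw_1m^1$, $nw_3m^3$ lead from $te_0+nh_1e_1$ through $\mathcal E_3$ and $\mathcal E_2$ to $(t+n)e_0+nh_1e_1$. Call this a *turn* of size $n$. Put $M=\lfloor\ell^{1/3}\rfloor$ and
$$n_i=n_*+\lambda\min(i,2M-i)^2,\qquad1\le i<2M,$$
where $\lambda$ is chosen so that $\sum_in_i=\ell$. For large $\ell$ we have $1\le\lambda\le2$. Then $|n_i-n_{i-1}|\le C\sqrt{n_i}$, with $C$ independent of $n_*$.

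Place a turn of size $n_i$ at $t=1+n_1+\dots+n_{i-1}$. Use the endpoints of the successive sides as the targets $u'$ in Lemma 7. The lemma applies at every stage, with a $\Lambda$ that does not depend on $n_*$ or $\ell$. Each stage ends at a hitting time, so different choices give different paths.

We obtain a set of paths of total $\theta$-weight at least $c^{6M}$. They avoid wall $0$, start within bounded distance of $0$ and end within bounded distance of $\ell e_0$. By (4) and Lemma 1, this gives the lower bound in Theorem 2. It also gives
$$\mathcal G(0,\ell e_0)\ge e^{-C\ell^{1/3}}\tag{20}$$
for large $\ell$. The proof of Theorem 2 is complete. □

**8. Nested helices.** We now number the nodes $0,\dots,d-1$.

THEOREM 3. *Let $d\ge4$ and $\gamma=1-2/(\lfloor d/2\rfloor+1)$. There is a network with $d$ nodes such that, for large $\ell$,*
$$\log\pi(\ell e_0)\le-I(\ell e_0)-c\ell^\gamma.$$

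We first construct the Markovian part of the twisted process, in continuous time. Call a matrix $H$ on $\mathbb Z_+^m$ *admissible* if it has the following properties. The entry $H(y,y+v)$ depends on $y$ only through the set of its zero coordinates. Off the diagonal it is nonnegative, and it vanishes unless $v$ has the form $\pm e_i$ or $e_j-e_i$. It is positive if $v=\pm e_i$ and $y+v\in\mathbb Z_+^m$.

We say that $H$ has *type* $\gamma\in(0,1)$ if $Z(t)=e^{tH}(0,0)$ satisfies
$$Z(t)\le Ce^{-ct^\gamma}\qquad\text{and}\qquad\log Z(t)=o(t).$$

LEMMA 8. *There is an admissible matrix of type $1/3$ on $\mathbb Z_+^3$.*

PROOF. Take $K=K^*$ in Section 7. Let $J$ be the Markovian part of the twisted kernel $K_A(x,x')e^{\theta\cdot(x'-x)}$. Then
$$J^n(0,0)=\sum_\ell K_A^n(0,\ell e_0)e^{\alpha\ell}.$$
For small $\delta>0$, the terms with $\ell\le\delta n$ contribute at most $Ce^{-cn}$. This follows from Lemma 1(a) when $|\ell|\le\delta n$, and from $\alpha>0$ when $\ell<-\delta n$. By Lemma 6, the other terms contribute at most $Ce^{-cn^{1/3}}$.

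On the other hand, $\sum_{n\ge\ell}J^n(0,0)\ge\mathcal G(0,\ell e_0)$. By (20), $J$ has spectral radius 1. Averaging over a Poisson number of steps shows that $H=J-\mathrm{Id}$ has type $1/3$. □

LEMMA 9. *If there is an admissible matrix of type $\gamma$ on $\mathbb Z_+^m$, then there is one of type $(1+\gamma)/(3-\gamma)$ on $\mathbb Z_+^{m+2}$.*

PROOF. Let $H$ have type $\gamma$, and put $\nu=1/\int_0^\infty Z(t)\,dt$. Let $T,T_1,T_2,\dots$ be independent with density $\nu Z$. Put $\tau_k=T_1+\dots+T_k$ and $\varepsilon=1/(2\mathrm ET)$.

Let $X=(X_1,X_2)$ be an independent walk on $\mathbb Z^2$ with generator $Q$. It jumps by $e_1$ and by $-e_2$ at rate $1+\varepsilon$ each, and by $-e_1$ and by $e_2$ at rate $1$ each. Let $Y$ be $X$ with an additional jump $(-1,1)$ at each time $\tau_k$. Between these times $Y$ drifts in the direction $(1,-1)$. Over a whole renewal interval, its mean increment is $(-1/2,1/2)$.

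On $\mathbb Z_+^m\times\mathbb Z^2$, take $H\otimes\mathrm{Id}+\mathrm{Id}\otimes Q$. Add an entry $\nu$ from $(0,u)$ to $(0,u+(-1,1))$ for each $u\in\mathbb Z^2$. Let $H^+$ be the restriction of this matrix to $\mathbb Z_+^{m+2}$. It is admissible. Write $Z^+(t)=e^{tH^+}(0,0)$.

Expand $e^{tH^+}$ in powers of the added entries. For $u,u'\in\mathbb Z_+^2$ this gives
$$\nu\,e^{tH^+}\big((0,u),(0,u')\big)\,dt=\sum_{k\ge1}\mathrm P_u\big(\tau_k\in dt,\ Y\in\mathbb Z_+^2\text{ on }[0,\tau_k),\ Y(\tau_k-)=u'\big).\tag{21}$$

*The upper bound.* For $u'=0$, at most one $k$ can occur in (21), because the additional jump from $0$ leaves the quadrant. Hence
$$\nu\int_t^\infty Z^+(s)\,ds\le\mathrm P_0\big(Y\in\mathbb Z_+^2\text{ on }[0,t]\big).$$
Also $Z^+(t+s)\ge cZ^+(t)$ for $0\le s\le1$. So it suffices to bound the probability on the right.

Put $L=t^{2/(3-\gamma)}=o(t)$. The sum $Y_1+Y_2=X_1+X_2$ is a symmetric simple walk. It exceeds $L$ before time $t$ with probability at most $e^{-cL^2/t}$. It remains to bound the probability of the event $\Omega$ that $0\le Y_1\le L$ on $[0,t]$.

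Let $\kappa=c_1L^{\gamma-1}$, with $c_1$ small. Put $W=X_1(T)-1$, where $X(0)=0$. We claim that, for large $L$,
$$\varphi:=\mathrm E\big[e^{\kappa W+\kappa\varepsilon T/2};\,W\le L\big]\le1-\kappa/8.\tag{22}$$
The event $T\le4L/\varepsilon$ contributes at most $e^{-\kappa}\mathrm E[e^{bT};T\le4L/\varepsilon]$, where $b=\frac32\varepsilon\kappa+O(\kappa^2)$. On this event $bT\le Cc_1T^\gamma$. For small $c_1$, we have $\mathrm E[T^2e^{Cc_1T^\gamma}]<\infty$. Using $e^x\le1+x+x^2e^x$ for $x\geq0$, we bound the contribution by
$$e^{-\kappa}\big(1+\tfrac34\kappa+O(\kappa^2)\big).$$
If $T>4L/\varepsilon$, then $W\le L$ forces $X_1(T)\le\varepsilon T/2$. Given $T$, this has probability at most $e^{-cT}$, while the integrand is at most $e^{\kappa\varepsilon T}$. So this event contributes at most $e^{-cL}$, and (22) follows.

On $\Omega\cap\{\tau_k\le t<\tau_{k+1}\}$, the increments of $Y_1$ over the first $k$ renewal intervals are at most $L$, and their sum is nonnegative. Also $X_1(t)-X_1(\tau_k)\le L$. By Chernoff's bound, this last event has conditional probability at most $e^{\kappa L-\kappa\varepsilon(t-\tau_k)/2}$. Therefore
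$$\mathrm P_0(\Omega)\le e^{\kappa L-\kappa\varepsilon t/2}\sum_{k\ge0}\varphi^k\le\frac8\kappa\,e^{\kappa L-\kappa\varepsilon t/2}.$$
Both $L^2/t$ and $\kappa t$ are of order $t^{(1+\gamma)/(3-\gamma)}$. This gives the required bound on $Z^+$.

*The exponential rate.* By supermultiplicativity, $t^{-1}\log Z^+(t)$ has a limit $-\delta\le0$. As in Lemma 1(a),
$$e^{tH^+}(w,w')\le e^{C|w-w'|-\delta t}.$$
Start from $w=(0,(n,3n))$. First run for time $n/\varepsilon$ without using the added entries, ending with the first component at $0$. This contributes a factor $Z(n/\varepsilon)=e^{-o(n)}$ and takes the last two coordinates to about $(2n,2n)$. Then use the term $k=2n$ of (21).

With probability tending to 1, the last two coordinates stay in the quadrant throughout and end within $n^{2/3}$ of $(n,3n)$. Hence
$$\sum_{|w'-w|\le n^{2/3}}\int_{n/\varepsilon}^\infty e^{tH^+}(w,w')\,dt\ge e^{-o(n)}.$$
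This forces $\delta=0$. □

PROOF OF THEOREM 3. The map in Lemma 9 sends $1-2/k$ to $1-2/(k+1)$. So if $d$ is even, there is an admissible $H$ of type $\gamma$ on $\mathbb Z_+^{d-1}$. We realize it as the Markovian part of a twisted network.

Write $\sigma(y)=\sum_iy_i$. Let the nodes $1,\dots,d-1$ jump from $y$ to $y+v$ at rate $H(y,y+v)b^{-\sigma(v)}$, for $v\ne0$. Let $q(y)$ be their total rate. Give node $0$ arrival rate $\lambda$ and service rate
$$\mu(y)=2\big(\lambda-q(y)-H(y,y)\big).$$

There is a constant $\varrho\geq1$, depending only on $H$, such that $e^{H}(y,y+e_i)\ge1/\varrho$ for all $y$ and $i$. Therefore
$$e^{tH}(y,0)\le\varrho^{\sigma(y)}Z(t+\sigma(y))\le C\varrho^{\sigma(y)}e^{-ct^\gamma}.\tag{23}$$
For $y\neq0$, the drift of $V=(\varrho b)^{\sigma(y)}$ is at most $(C-cb)V$, with constants depending only on $H$. Choose $b$ so large that this is negative and that each of the queues $1,\dots,d-1$ has negative drift when busy. Then choose $\lambda$ so large that $\mu(y)>\lambda$ for all $y$. After uniformization we have a network, and $\sum_x\pi(x)V(x)<\infty$.

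Take $A=\{1,\dots,d-1\}$, so that wall $0$ is removed, and twist by $2^{x_0}b^{\sigma(y)}$. By the choice of $\mu$, the Markovian part of the twisted generator is exactly $H$. Given the path of $y$, coordinate $0$ jumps up at rate $2\lambda$ and down at rate $\mu(y)/2$.

Before time $\ell/(4\lambda)$, coordinate $0$ gains $\ell-1$ with probability at most $Ce^{-c\ell}$. By (23), the twisted Green's function from $(1,y)$ to $(\ell,0)$ is therefore at most $C\varrho^{\sigma(y)}e^{-c\ell^\gamma}$. Undoing the twist and using (16), we get
$$\pi(\ell e_0)\le C\,2^{-\ell}e^{-c\ell^\gamma}.$$

Since $\log Z(t)=o(t)$, we have $r_A(e_0\log2)=1$. Also $r_A(0)\le1$. By the strict convexity in Lemma 2(a), $e_0\log 2$ is the right endpoint of the interval $D_A$. Thus $I(e_0)\le g_A(e_0)=\log2$, which proves the theorem for even $d$.

For odd $d$, add an independent stable $M/M/1$ queue to the network with $d-1$ nodes. This multiplies $\pi(\ell e_0)$ by a constant. By Theorem 1, it leaves $I(e_0)$ unchanged. □

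**9. A comparison with existing results.** For two nodes, exact asymptotics go back to Malyshev [18]. They were developed by Borovkov and Mogulskii [3], Foley and McDonald [11], Kobayashi and Miyazawa [16] and Ignatiouk-Robert [15]. For reflecting Brownian motion in the quadrant, Dai and Miyazawa [5] showed that the power in the marginal tails is always one of $-3/2$, $-1/2$, $0$ and $1$. Theorem 2 shows that no list of powers, finite or infinite, can serve for four nodes.

Theorem 2 also limits the analytic method. In our example, the series $\sum_\ell\pi(\ell,y)u^\ell$ and all its derivatives converge at the radius of convergence $e^\alpha$. So the dominant singularity is neither a pole nor an algebraic branch point. There is no conflict with Theorem 4 of [11], which leaves the twisted Green's function unevaluated. Lemma 6 and (20) show that this function can be a stretched exponential.

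In general dimension, the sample path large deviation principle is due to Dupuis and Ellis [7] and Ignatiouk-Robert [14]. The local processes $K_A$ come from [7]. The use of their spectral radii to describe the local action comes from [13]. Ozawa [22] obtained decay rates of occupation measures for killed Markov modulated walks, and Miyazawa and Kobayashi [21] stated conjectures on decay rates for reflecting Brownian motion. These works concern the linear term. We know of no earlier error bound better than $o(|x|)$ for general networks with three or more nodes. For centered walks killed at the boundary of a cone, Denisov and Wachtel [6] found power laws in every dimension. Our helix uses walls that attract the walk and carry it along. Liang and Hasenbein [17] found least action paths that spiral out of the origin for reflected Brownian motion in the octant. Those spirals are visible on the fluid scale, unlike the helix.

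Several ideas in the proofs have earlier sources. Halving a curve by a topological argument is Burago's method for periodic metrics [4]. Alexander [1] used counting of skeletons to bound the rate of convergence of subadditive functions. Both settings are invariant under a full lattice of translations, and Sections 4 and 5 supply what is needed when walls destroy this invariance. The $\cos^2$ and $\sin^2$ weights in Section 5 resemble the IMS localization used for Schrödinger operators. Finally, corrections of the form $\exp(-c\ell^{1/3})$ are known for paths and trees that are given an exponential penalty on their height [2, 8]. In Section 7 the number of turns plays the role of the height, and the penalty is produced by the face homogeneous dynamics itself.
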